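# Harmonic measure and boundary regularity for regional non-local operators in Lipschitz and chord-arc domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Dahlberg's theorem for the regional fractional Laplacian of order $2s\in(1,2)$: in every bounded Lipschitz or chord-arc domain, its harmonic measure is an $A_\infty$ weight with respect to surface measure. For a larger class of symmetric kernels, which may vanish, we prove absolute continuity of harmonic measure, solve the Dirichlet problem in $L^p$ for large $p$, and show that $2s-1$ is the exact decay exponent at almost every boundary point.

## 1. Introduction

A non-local energy that only couples points of a domain $\Omega\subset\mathbb R^d$ admits boundary conditions on $\partial\Omega$ once its order exceeds one. Fix $d\ge2$ and $s\in(1/2,1)$, and write $\delta(x)=\operatorname{dist}(x,\Omega^c)$. A symmetric kernel $\mathcal K$ defines
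$$
\begin{aligned}
\mathcal E(u,v)&=\frac12\int_\Omega\int_\Omega (u(x)-u(y))(v(x)-v(y))\,\mathcal K(x,y)\,dy\,dx,\\
\mathcal Lu(x)&=\mathrm{p.v.}\int_\Omega (u(x)-u(y))\,\mathcal K(x,y)\,dy .
\end{aligned}
$$
Our main examples are the kernels $\mathcal K(x,y)=\mathcal B(x,y)|x-y|^{-d-2s}$ with

- **(R)** $\mathcal B=1$, the regional fractional Laplacian [BBC03];
- **(V)** $\mathcal B=\mathbb 1_{\{[x,y]\subset\Omega\}}$, the operator with visibility constraint [KW22];
- **(H)** $\mathcal B=\frac12\big(\mathbb 1_{\{|x-y|<\sigma\delta(x)\}}+\mathbb 1_{\{|x-y|<\sigma\delta(y)\}}\big)$, the operator with vanishing horizon [Svi25].

We study the Dirichlet problem
$$
\mathcal Lu=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}
$$
If $\Omega$ is $C^{1,1}$, $f$ is bounded and $g=0$, then $u/\delta^{2s-1}$ is Hölder continuous up to the boundary, by [Fal22] for (R) and by [Svi25] for (H). Its boundary value takes the place of the normal derivative. If $f=0$, the solution is $U_g(x)=\int g\,d\omega^x$, where $\omega^x$ is a probability measure on $\partial\Omega$, the *harmonic measure*. For (R), this is the law of the point at which the censored stable process reaches the boundary.

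For the Laplacian, Dahlberg's theorem describes what remains of the smooth theory in a Lipschitz domain. We prove its counterpart for (1.1).

### 1.1. Main Results

Let $\mathcal H$ be the $(d-1)$-dimensional Hausdorff measure on $\partial\Omega$. For a large fixed aperture $A$, set
$$
\Gamma(\xi)=\{x\in\Omega:|x-\xi|<A\delta(x)\},\qquad Nv(\xi)=\sup_{\Gamma(\xi)}|v| .
$$
Chord-arc domains and admissible kernels are defined in Section 2.1. Every bounded Lipschitz domain is chord-arc. Roughly, a kernel is admissible if it can be approximated by scale invariant kernels on half-spaces, with errors that satisfy a square Carleson condition.

**Theorem 1.1.** *Let $\Omega$ be a bounded chord-arc domain and let $\mathcal K$ be admissible. There are $q>1$ and $p_0<\infty$ with the following properties.*

*(i) For every $x\in\Omega$, the measures $\omega^x$ and $\mathcal H$ are mutually absolutely continuous. The density $k^x=d\omega^x/d\mathcal H$ satisfies, with $c$ independent of $x$,*
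$$
\|k^x\|_{L^q(\partial\Omega)}\le c\,\delta(x)^{-(d-1)(1-1/q)} . \tag{1.2}
$$

*(ii) Let $p_0<p<\infty$ and $g\in L^p(\partial\Omega)$. Then $U_g$ is a continuous distributional solution of $\mathcal LU_g=0$, it converges non-tangentially to $g$ almost everywhere, and $\|NU_g\|_{L^p(\partial\Omega)}\le c\|g\|_{L^p(\partial\Omega)}$.*

*(iii) Assume also that $\mathcal K(x,y)\gtrsim|x-y|^{-d-2s}$ on $\Omega\times\Omega$. Then $\omega^x\in A_\infty(\mathcal H)$ in the following scale invariant sense. For every $A$ there is $c$ such that*
$$
\frac1{\mathcal H(\Delta)}\int_\Delta k^x\,d\mathcal H\le c\exp\Big(\frac1{\mathcal H(\Delta)}\int_\Delta\log k^x\,d\mathcal H\Big) \tag{1.3}
$$
*whenever $\Delta=B(\xi,\rho)\cap\partial\Omega$, $\xi\in\partial\Omega$ and $\rho+|x-\xi|\le A\delta(x)$.*

The second result concerns the behavior of solutions with zero boundary data.

**Theorem 1.2.** *Let $\Omega$, $\mathcal K$ and $q$ be as in Theorem 1.1, and let $u\in H^s_0(\Omega)$ solve $\mathcal Lu=f$ with $f\in L^\infty(\Omega)$. Then*
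$$
\|N(u/\delta^{2s-1})\|_{L^q(\partial\Omega)}\le c\|f\|_{L^\infty(\Omega)} . \tag{1.4}
$$
*If $0\le f\not\equiv0$, the non-tangential lower limit of $u/\delta^{2s-1}$ is positive almost everywhere. If all approximating kernels have the same flux $F$ (see Lemma 2.4), then $u/\delta^{2s-1}$ has a non-tangential limit $u^*$ almost everywhere, and*
$$
\mathcal E(u,g)=\int_\Omega fg\,dx-F\int_{\partial\Omega}u^*g\,d\mathcal H\qquad\text{for all Lipschitz } g. \tag{1.5}
$$

**Theorem 1.3.** *In every bounded chord-arc domain, the kernels* (R) *and* (V) *are admissible. The kernel* (H) *is admissible if $\sigma\in(0,1)$ and $d\le4$. In each case all approximating kernels have the same flux.*

**Remark 1.4.**

- All statements of Theorems 1.1 and 1.2 hold for the regional fractional Laplacian, in every dimension $d\ge2$ and without any smallness of the Lipschitz constant.
- For the Laplacian, one passes from Lipschitz to chord-arc domains by comparison with subdomains. That argument is not available here, because the operator changes with the domain.
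- Svinger [Svi25] asks for a class of kernels, containing (V) and (H), for which his estimates in $C^{1,1}$ domains remain valid. Admissible kernels provide such a class for the almost everywhere theory, within the range of Theorem 1.3.

Two questions are left open.

i) The proof gives no useful bound on $p_0$. In particular, we do not know whether $p=2$ is allowed in Lipschitz domains.

ii) We do not treat (H) for $\sigma=1$ or $d\ge5$. The dimension enters only through Lemma 7.1.

### 1.2. Related literature

For the Laplacian, the $A_\infty$ property is due to Dahlberg [Dah77] in Lipschitz domains, and to David and Jerison [DJ90] and Semmes [Sem90] in chord-arc domains. Kenig and Pipher [KP01] treated coefficients satisfying a Carleson condition, and admissibility is a non-local condition of this kind. Our use of Tolsa's $\alpha$-numbers [Tol09] to construct an approximate solution is inspired by the work of David and Mayboroda [DM20] and Feneuil [Fen20] on degenerate local operators.

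For censored stable processes in $C^{1,1}$ domains, the boundary Harnack principle with decay rate $\delta^{2s-1}$ was proved in [BBC03], and Green function estimates in [CK02]. The closest earlier result to Theorem 1.1 is due to Kim [Kim03], who proved mutual absolute continuity of $\omega^x$ and $\mathcal H$ in $C^{1,1}$ domains. Guan [Gua07] obtained a boundary Harnack principle in Lipschitz domains, which compares solutions with each other but does not determine their decay.

The exact decay is known in $C^{1,\alpha}$ domains [Fal22]. Kernels that decay or blow up at the boundary are treated in [CKSV24] for $C^{1,1}$ sets and in [CKSV26] for $C^{1,\alpha}$ sets. These two papers also compare the kernel with a half-space kernel, but require a power rate of approximation. To our knowledge, absolute continuity of $\omega^x$ in Lipschitz domains was not known for any of (R), (V), (H).

Colombo, Fernández-Real and Ros-Oton [CFR26] recently proved a Dahlberg theorem and $L^2$ solvability in Lipschitz domains for $(-\Delta)^s$ with exterior data; see [MY26] for the Neumann problem. In their setting, harmonic measure lives on $\Omega^c$ and has a Lebesgue density. For (1.1), it lives on $\partial\Omega$, and the existence of a density is the first thing to prove.

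### 1.3. Strategy of the proof

Pointwise barriers comparable to $\delta^{2s-1}$ cannot be expected in a Lipschitz domain. Instead, we construct a function $h\asymp\delta^{2s-1}$ which satisfies Green's formula $\mathcal E(h,v)=-\int v\,d\mathcal H$ up to a Carleson error. Apart from one harmless term, the error involves only local oscillations of $v$.

We then test the equation for a positive solution $U$ with $hw/U$, where $w$ is a weight shaped like a Poisson kernel. As in Moser's logarithmic estimate, this produces a quadratic term in the oscillation of $\log U$, which absorbs the Carleson error. The outcome is an entropy inequality:
$$
\log U(x)\ge\int_{\partial\Omega}\log U\,d\pi_x-c,\qquad d\pi_x(\xi)\asymp\frac{\delta(x)}{|x-\xi|^d}\,d\mathcal H(\xi).
$$
By duality, it bounds a Green potential by the geometric mean of its boundary flux. Green's formula bounds the arithmetic mean of the flux by the potential. Gehring's argument [Geh73] then gives absolute continuity and higher integrability. We need neither a boundary Harnack principle nor the doubling property of $\omega^x$.

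### 1.4. Outline

Section 2 contains definitions, interior estimates and a half-space computation. We construct $h$ in Section 3 and prove the entropy inequality in Section 4. Theorems 1.1, 1.2 and 1.3 are proved in Sections 5, 6 and 7.

## 2. Preliminaries

Set $\gamma=2s-1\in(0,1)$. By scaling we assume $\operatorname{diam}\Omega=1/2$. Constants may depend on $\Omega,d,s,\mathcal K$ and on fixed parameters such as apertures. The mean of $v$ over $X$ is $\langle v\rangle_X$. Functions defined only on $\Omega$ are extended by zero.

### 2.1. Chord-arc domains and admissible kernels

The domain $\Omega$ is *chord-arc* if there is $A_0\ge2$ such that:

(a) any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $A_0|x-y|$ whose points $z$ satisfy $A_0\delta(z)\ge\min\{|z-x|,|z-y|\}$;

(b) for $\xi\in\partial\Omega$ and $r\le1$, both $B(\xi,r)\cap\Omega$ and $B(\xi,r)\setminus\overline\Omega$ contain a ball of radius $r/A_0$;

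(c) for $\xi\in\partial\Omega$ and $r\le1$, we have $A_0^{-1}r^{d-1}\le\mathcal H(B(\xi,r))\le A_0r^{d-1}$.

Condition (c) implies
$$
|\{y\in B(\xi,r):0<\delta(y)<t\}|\lesssim tr^{d-1}. \tag{2.1}
$$

For $n\ge0$, choose a maximal subset $\{z_Q:Q\in\mathcal D_n\}$ of $\partial\Omega$ with mutual distances at least $2^{-n}$. Let $\mathcal D$ be the disjoint union of the index sets $\mathcal D_n$. The set $\mathcal D_0$ has one element $Q_*$. For $Q\in\mathcal D_n$ and $c_0=1/(4A_0)$, put
$$
\ell_Q=2^{-n},\qquad B_Q=B(z_Q,30\ell_Q),\qquad W_Q=\{x\in B(z_Q,10\ell_Q):\delta(x)>c_0\ell_Q\}.
$$
We call $P,Q$ *neighbors* if $\ell_P/\ell_Q\in[1/2,2]$ and $|z_P-z_Q|\le8\max\{\ell_P,\ell_Q\}$. By (b), $W_P\cap W_Q$ then contains a ball of radius $\asymp\ell_Q$.

For $\xi\in\partial\Omega$, choose $Q_n(\xi)\in\mathcal D_n$ with center in $B(\xi,2^{-n})$. The *ancestors* of $Q\in\mathcal D_n$ are $Q^i=Q_{n-i}(z_Q)$, $0\le i\le n$. Consecutive ancestors are neighbors. Hence, if $\ell_P\asymp\ell_Q$ and $|z_P-z_Q|\lesssim\ell_Q$, then $P$ and $Q$ are joined through their ancestors by a chain of neighbors of bounded length.

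For $x\in\Omega$ with $2^{-n}\le\delta(x)<2^{1-n}$, let $Q(x)=Q_n(\xi)$, where $\xi$ is a nearest boundary point. Then $B(x,\delta(x)/2)\subset W_{Q(x)}$.

Fix nonnegative $\phi_Q\in C_c^\infty(B(z_Q,4\ell_Q))$ with $|D^j\phi_Q|\lesssim\ell_Q^{-j}$, such that $\eta_n=\sum_{Q\in\mathcal D_n}\phi_Q$ is at most one, and equals one within distance $2^{1-n}$ of $\partial\Omega$. Then $\eta_n\eta_{n+1}=\eta_{n+1}$. The functions
$$
\psi_Q=\phi_Q(1-\eta_{n+1})\mathbb 1_\Omega,\qquad Q\in\mathcal D_n,
$$
are supported in $W_Q$ and form a partition of unity in $\Omega$. Given functions $G$ and $G_Q$, set $G^{(n)}=(1-\eta_n)G+\sum_{Q\in\mathcal D_n}\phi_QG_Q$. Then
$$
G^{(n+1)}-G^{(n)}=\sum_{Q\in\mathcal D_n}\phi_Q\Big[(1-\eta_{n+1})(G-G_Q)+\sum_{P\in\mathcal D_{n+1}}\phi_P(G_P-G_Q)\Big], \tag{2.2}
$$
and only neighbors $P$ of $Q$ contribute.

Write $v_Q=\langle v\rangle_{W_Q}$, $o_Q(v)=\langle|v-v_Q|^2\rangle_{W_Q}^{1/2}$. Fix $\kappa\in(0,1/4]$ and put
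$$
|\nabla_sv|^2(x)=\int_{B(x,\kappa\delta(x))}\frac{(v(x)-v(y))^2}{|x-y|^{d+2s}}\,dy.
$$
For neighbors $P,Q$ we have
$$
|v_P-v_Q|\lesssim o_P(v)+o_Q(v),\qquad \ell_Q^{d-1}o_Q(v)^2\lesssim\int_{W_Q^*}\delta^\gamma|\nabla_sv|^2 . \tag{2.3}
$$
Here $W_Q^*=\{x\in B(z_Q,c\ell_Q):\delta(x)>\ell_Q/c\}$ with $c$ large; these sets have bounded overlap. For the second inequality, cover $W_Q$ by boundedly many small balls and use (a) to join them by chains of overlapping small balls.

A nonnegative sequence $(a_Q)$ is *Carleson* if
$$
\sum_{\ell_Q\le r,\ |z_Q-\xi|\le r}a_Q^2\,\ell_Q^{d-1}\le cr^{d-1}\qquad(\xi\in\partial\Omega,\ r>0).
$$
Throughout, **$\varepsilon_Q$ denotes a Carleson sequence that may change from line to line.** We use the stability properties in Lemma A.1 freely. In particular, $\varepsilon_P$ may be replaced by $\varepsilon_Q$ when $P$ and $Q$ are joined by a bounded chain of neighbors.

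Fix $\Lambda\ge1$ and an even function $J$, homogeneous of degree $-d-2s$, with $\Lambda^{-1}\le J\le\Lambda$ on the unit sphere.

**Definition 2.1.** A *kernel on an open set $O$* is a symmetric Borel function $\mathcal K$ on $\mathbb R^d\times\mathbb R^d$ that vanishes outside $O\times O$ and satisfies
$$
0\le\mathcal K(x,y)\le\Lambda|x-y|^{-d-2s},\qquad \mathcal K(x,y)=J(x-y)\ \text{ if }|x-y|<\kappa\operatorname{dist}(x,O^c).
$$
A *model* is a kernel on a half-space $H$ which is invariant under translations parallel to $\partial H$ and homogeneous of degree $-d-2s$ under dilations centered on $\partial H$.

**Definition 2.2.** A kernel $\mathcal K$ on $\Omega$ is *admissible* if there are models $\mathcal K_Q$ on half-spaces $H_Q$ such that the three sequences
$$
\beta_Q=\ell_Q^{-d}|(\Omega\triangle H_Q)\cap B_Q|,\qquad\langle D_Q\rangle_{B_Q},\qquad\langle D_Q^2\rangle_{W_Q}^{1/2}
$$
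are Carleson, where
$$
D_Q(x)=\ell_Q^{2s}\int_{\mathbb R^d}|\mathcal K-\mathcal K_Q|(x,y)\min\Big\{\frac{|x-y|^2}{\ell_Q^2},\frac{|x-y|}{\ell_Q}\Big\}\,dy .
$$

Note that $D_Q\lesssim1$ for any choice of models.

### 2.2. Weak solution concept

Let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\Omega)$. We use two known facts.

- Under (a), $\|v\|_{H^s(\Omega)}^2\asymp\|v\|_{L^2(\Omega)}^2+\int_\Omega|\nabla_sv|^2$, by [PS17, Theorem 1.6]. For Lipschitz domains this goes back to [Dyd06].
- Under (b) and (c), and since $2s>1$, Hardy's inequality $\int_\Omega v^2\delta^{-2s}\lesssim[v]_{H^s(\Omega)}^2$ holds on $H^s_0(\Omega)$, by [DV14, Corollary 3].

By Hardy's inequality, extension by zero maps $H^s_0(\Omega)$ boundedly into $H^s(\mathbb R^d)$, and $H^s_0(\Omega)$ contains no nonzero constant. A compactness argument therefore gives
$$
\int_\Omega v^2\delta^{-2s}+\|v\|_{H^s(\Omega)}^2\lesssim\mathcal E(v,v)\qquad(v\in H^s_0(\Omega)). \tag{2.4}
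$$
Conversely, if $v\in H^s(\Omega)$ and $\int_\Omega v^2\delta^{-2s}<\infty$, then $\eta_nv\to0$ in $H^s(\Omega)$, so $v\in H^s_0(\Omega)$.

Let $\mathcal V=\operatorname{Lip}(\overline\Omega)+H^s_0(\Omega)$. The boundary values of $v\in\mathcal V$ are those of its Lipschitz part. By the criterion just stated, they are well defined, and they are compatible with Lipschitz compositions and with products of bounded elements of $\mathcal V$.

A *weak solution* of (1.1) is a function $u\in\mathcal V$ with boundary values $g$ such that $\mathcal E(u,\varphi)=\int f\varphi$ for all $\varphi\in H^s_0(\Omega)$. For bounded $f$ and Lipschitz $g$, it exists and is unique by (2.4). Testing with truncations gives the maximum principle. Stampacchia's iteration shows that $u$ is bounded, as in [Svi25, Proposition 4.1]. By Lemma 2.3 below, $u$ is continuous in $\Omega$. Thus $\omega^x$ is defined by the Riesz representation theorem.

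For $\varphi\in C^2(\mathbb R^d)$, the truncated integrals defining $\mathcal L\varphi$ are $O(\delta^{-\gamma})$, because $J$ is even. Dominated convergence gives
$$
\mathcal E(v,\varphi)=\int_\Omega v\,\mathcal L\varphi\qquad(v\in\mathcal V). \tag{2.5}
$$
Suppose that $\varphi$ is supported in $B(\xi,\rho)$ with $\xi\in\partial\Omega$, and $|D^j\varphi|\lesssim\rho^{-j}$ for $j\le2$. Splitting the integral at $|x-y|=\kappa\delta(x)$, we get
$$
|\mathcal L\varphi(x)|\lesssim\frac{\mathbb 1_{B(\xi,2\rho)}(x)}{\rho\,\delta(x)^{\gamma}}+\frac{\rho^d}{(\rho+|x-\xi|)^{d+2s}}\lesssim\frac{\rho^d\,\delta(x)^{-\gamma}}{(\rho+|x-\xi|)^{d+1}} . \tag{2.6}
$$

### 2.3. Interior regularity

For $x\in\Omega$, set
$$
B_x=B(x,\kappa\delta(x)/100),\qquad R_x(y)=(\delta(x)^2+|y-x|^2)^{1/2},\qquad f_x=\delta(x)^{2s}R_x^{-d-2s}.
$$

**Lemma 2.3.** *Let $u\in H^s(\Omega)$ be bounded and solve $\mathcal Lu=f$ weakly in $4B_x$. With $r=\delta(x)$,*
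$$
|u(x)|+r|\nabla u(x)|\lesssim\int_\Omega f_x|u|+r^{2s}\|f\|_{L^\infty(4B_x)} . \tag{2.7}
$$
*If $u\ge0$ in $\Omega$, then*
$$
\langle u\rangle_{B_x}\lesssim\inf_{B_x}u+r^{2s}\|f\|_{L^\infty(4B_x)} . \tag{2.8}
$$

*Proof.* Rescale to $r=1$, and let $T$ be the right-hand side of (2.7). Let $L_J$ be the translation invariant operator with kernel $J$. By [FR24, Theorem 2.4.3], bounded distributional solutions satisfy
$$
\|v\|_{C^{2s}(B(0,1/2))}\lesssim\|v\|_{L^\infty(\mathbb R^d)}+\|L_Jv\|_{L^\infty(B(0,1))}.
$$
For $B=B(y,t)\subset B_x$, the equation gives $|L_J(u\mathbb 1_B)|\lesssim\sup_B|u|+t^{-d-2s}T$ in $\frac12B$. Hence
$$
t\sup_{\frac14B}|\nabla u|\lesssim\sup_B|u|+t^{-d}T .
$$
Comparing $u(y)$ with its mean over $\tau B$ gives $|u(y)|\le c\tau\sup_B|u|+c_\tau t^{-d}T$. Take $t=\frac12\operatorname{dist}(y,\partial B_x)$, multiply by $t^d$, and take the supremum over $y\in B_x$. For small $\tau$ the first term is absorbed, and (2.7) follows.

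Estimate (2.8) is the weak Harnack inequality of [FK13, Theorem 1.1] for time-independent functions. After rescaling $B_x$ to $B(0,1/2)$, that theorem applies to symmetric kernels which are $\lesssim|y-y'|^{-d-2s}$ everywhere and $\asymp|y-y'|^{-d-2s}$ for $|y-y'|\le4$. We obtain such a kernel by replacing $\mathcal K$ with $J$ on pairs of points outside $4B_x$. This does not change the equation in $4B_x$. ∎

### 2.4. Calculations in half-space

The harmonicity of $x_d^{2s-1}$ is known from [BBC03] and [Svi25]. We also need the associated boundary term.

**Lemma 2.4.** *Let $\mathcal K_H$ be a model on $H=\{x_d>0\}$, with form $\mathcal E_H$ and operator $\mathcal L_H$. There is a number $F\asymp1$, the* flux *of the model, such that*
$$
\int_Hx_d^\gamma\,\mathcal L_H\varphi=\mathcal E_H(x_d^\gamma,\varphi)=-F\int_{\partial H}\varphi\qquad(\varphi\in C_c^2(\mathbb R^d)).
$$
*Moreover, $\mathcal L_Hx_d^\gamma=0$ in $H$.*

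*Proof.* By symmetry, it suffices to integrate over $y_d<x_d$. There $0\le x_d^\gamma-y_d^\gamma\le x_d^{\gamma-1}\min\{x_d,|x-y|\}$. So the $y$-integral of the absolute value of the integrand is $O((1+|x|)^{-d-1})$. The first equality follows as in (2.5).

Substitute $y=(x'+x_d\zeta',x_d\zeta_d)$ and put $\Phi(t)=\int\varphi(x',t)\,dx'$. Then
$$
\mathcal E_H(x_d^\gamma,\varphi)=\int_{0<\zeta_d<1}(1-\zeta_d^\gamma)\,\mathcal K_H(e_d,\zeta)\int_0^\infty\frac{\Phi(t)-\Phi(\zeta_dt)}{t}\,dt\,d\zeta .
$$
By Frullani's formula the inner integral is $\Phi(0)\log\zeta_d$. Thus
$$
F=\int_{0<\zeta_d<1}(1-\zeta_d^\gamma)\log(1/\zeta_d)\,\mathcal K_H(e_d,\zeta)\,d\zeta\asymp1 .
$$
Finally, $\mathcal L_Hx_d^\gamma$ is a constant multiple of $1/x_d$ by invariance. Taking $\varphi\in C_c^\infty(H)$ shows that the constant is zero. ∎

## 3. Barriers

From now until Section 7, $\mathcal K$ is admissible. Let $\mathcal T_Q$ be the set of $\varphi\in C_c^2(B_Q)$ with $|D^j\varphi|\le\ell_Q^{-j}$ for $j\le2$. We prove the following substitute for a barrier.

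**Proposition 3.1.** *There is $h\in C^\infty(\Omega)\cap H^s_0(\Omega)$ with*
$$
h\asymp\delta^\gamma,\qquad|D^jh|\lesssim\delta^{\gamma-j}\quad(j\le2), \tag{3.1}
$$
*such that $\mathcal R(v)=\mathcal E(h,v)+\int_{\partial\Omega}v\,d\mathcal H$ satisfies*
$$
|\mathcal R(\varphi)|\le\varepsilon_Q\ell_Q^{d-1}\qquad(\varphi\in\mathcal T_Q), \tag{3.2}
$$
$$
|\mathcal R(v)|\le c|v_{Q_*}|+\sum_{Q\in\mathcal D}\varepsilon_Q\ell_Q^{d-1}o_Q(v)\qquad(v\in\mathcal V). \tag{3.3}
$$

### 3.1. Approximation by half-spaces

This subsection only uses that $(\beta_Q)$ is Carleson. The boundary of a chord-arc domain is uniformly rectifiable [DJ90]. By [Tol09, Theorem 1.2], there are hyperplanes $\Pi_Q$, numbers $\theta_Q\ge0$ and a Carleson sequence $(\alpha_Q)$ such that
$$
\Big|\int\varphi\,d\mathcal H-\theta_Q\int_{\Pi_Q}\varphi\Big|\le\alpha_Q\ell_Q^d\operatorname{Lip}(\varphi)\qquad\text{if }\operatorname{supp}\varphi\subset4B_Q . \tag{3.4}
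$$

Write each half-space as $H=\{\lambda_H>0\}$, with $\lambda_H$ affine and $|\nabla\lambda_H|=1$. Put $\lambda_Q=\lambda_{H_Q}$. Suppose that $\xi\in\partial\Omega$, $r\lesssim1$, and $|(\Omega\triangle H)\cap B(\xi,2r)|\le\tau r^d$ with $\tau$ small. Then, inside $B(\xi,r)$,
$$
\{\lambda_H>c\tau^{1/d}r\}\subset\Omega\subset\overline\Omega\subset\{\lambda_H\ge-c\tau^{1/d}r\}. \tag{3.5}
$$
Indeed, by (b), a point on the wrong side at distance $t\le r$ from $\partial H$ produces a portion of $\Omega\triangle H$ of measure $\gtrsim t^d$.

Call $Q$ *good* if $\alpha_Q+\beta_Q$ is below a small fixed threshold, and *bad* otherwise. The indicator of the bad indices is Carleson. Thus, to bound a bounded quantity by $\varepsilon_Q$, we may assume that $Q$ and its neighbors are good. For bad $Q$ we change the model so that $z_Q\in\partial H_Q$, and later use $\theta_Q=1$. This preserves admissibility. For good $Q$, (3.5) gives $\lambda_Q\asymp\ell_Q$ on
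$$
W_Q^+=\{x\in B(z_Q,11\ell_Q):\delta(x)>c_0\ell_Q/2\}.
$$

**Lemma 3.2.** *Every chord-arc domain admits half-spaces $H_Q$ for which $(\beta_Q)$ is Carleson. For any such family, $\theta_Q\asymp1$ and*
$$
|\lambda_P(y)-\lambda_Q(y)|\le\varepsilon_Q(\ell_Q+|y-z_Q|)\qquad(P,Q\text{ neighbors},\ y\in\mathbb R^d), \tag{3.6}
$$
$$
\Big|\int\varphi\,d\mathcal H-\theta_Q\int_{\partial H_Q}\varphi\Big|\le\varepsilon_Q\ell_Q^{d-1}\qquad(\varphi\in\mathcal T_Q). \tag{3.7}
$$

*Proof.* Rescale to $\ell_Q=1$, and let $\alpha_Q$ be small. Testing (3.4) with a cutoff times $\min\{1,\operatorname{dist}(\cdot,\Pi_Q)\}$ gives
$$
\int_{3B_Q}\min\{1,\operatorname{dist}(\xi,\Pi_Q)\}\,d\mathcal H(\xi)\lesssim\alpha_Q .
$$
By (c), $\partial\Omega\cap2B_Q$ lies in a slab of width $c\alpha_Q^{1/d}$ around $\Pi_Q$. Testing with a bump function now gives $\theta_Q\asymp1$.

By (b), one component of $2B_Q$ minus the slab lies in $\Omega$ and the other lies in $\Omega^c$. Let $H_Q'$ be the side of $\Pi_Q$ containing the first. Starting from a point of $(\Omega\triangle H_Q')\cap B_Q$ and moving perpendicularly away from $\Pi_Q$, we meet $\partial\Omega\cap2B_Q$. Since orthogonal projection does not increase Hausdorff measure,
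$$
|(\Omega\triangle H_Q')\cap B_Q|\le2\int_{2B_Q}\operatorname{dist}(\xi,\Pi_Q)\,d\mathcal H(\xi)\lesssim\alpha_Q .
$$
This proves existence.

If the boundaries of two half-spaces meet $B(z,1/2)$, then elementary geometry gives
$$
|\lambda_H(y)-\lambda_{H'}(y)|\lesssim|(H\triangle H')\cap B(z,1)|\,(1+|y-z|).
$$
Applied to $H_P,H_Q$ at the smaller of the two scales, this gives (3.6). Applied to $H_Q,H_Q'$, it allows us to replace $\Pi_Q$ by $\partial H_Q$ in (3.4), which gives (3.7). ∎

The next lemma turns an approximation on the sets $W_Q$ into an approximation on $\mathbb R^d$. For $a=0$, read $(\lambda_Q)_+^a$ as $\mathbb 1_{H_Q}$.

**Lemma 3.3.** *Let $a\in[0,1]$. Let $G$ be a bounded scalar or vector function vanishing outside $\Omega$, and let $G_Q=c_Q(\lambda_Q)_+^a$ with bounded constants $c_Q$. If $\langle|G-G_Q|\rangle_{W_Q}\le\varepsilon_Q\ell_Q^a$, then for every $\tau>a$,*
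$$
\int_{\mathbb R^d}\frac{|G-G_Q|(y)}{(\ell_Q+|y-z_Q|)^{d+\tau}}\,dy\le\varepsilon_Q\ell_Q^{a-\tau}.
$$

*Proof.* Let $P,Q$ be neighbors. Comparing $G_P$ and $G_Q$ on a ball in $W_P\cap W_Q$ and using (3.6), we get $|c_P-c_Q|\le\varepsilon_Q$. For $r\ge\ell_Q$, the function $\lambda_P$ lies between $\lambda_Q\pm\varepsilon_Qr$ on $B(z_Q,r)$. Integration along the normals of $\partial H_Q$ yields
$$
\int_{B(z_Q,r)}|G_P-G_Q|\le\varepsilon_Qr^{d+a}. \tag{3.8}
$$
For good $Q\in\mathcal D_n$, the function $\phi_Q(1-\eta_{n+1})G_Q$ vanishes outside $\Omega$ by (3.5). Hence the term with index $Q$ in (2.2) has $L^1$ norm at most $\varepsilon_Q\ell_Q^{d+a}$.

We have $G^{(j)}\to G$ almost everywhere, and $G^{(n)}=\sum_{P\in\mathcal D_n}\phi_PG_P$ on $B(z_Q,2\ell_Q)$. Summing (2.2) over the finer generations gives
$$
\int_{B(z_Q,2\ell_Q)}|G-G_Q|\le\sum_{\ell_P\le\ell_Q,\ |z_P-z_Q|\le6\ell_Q}\varepsilon_P\ell_P^{d+a}\le\varepsilon_Q\ell_Q^{d+a}.
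$$
Apply this to the ancestor $Q^i$ and use (3.8). For $r=2^i\ell_Q\le1$ we obtain
$$
\int_{B(z_Q,r)}|G-G_Q|\le r^{d+a}\sum_{j\le i}\varepsilon_{Q^j}.
$$
For $r>1$ the left-hand side is $O(r^{d+a})$. Sum over dyadic annuli and use Lemma A.1. ∎

### 3.2. Gluing the half-space solutions

Let $F_Q$ be the flux of $\mathcal K_Q$, and let $\mathcal L_Q$ be its operator.

**Lemma 3.4.** *Let $c_Q\asymp1$ satisfy $|c_P-c_Q|\le\varepsilon_Q$ for neighbors. Put $h_Q=c_Q(\lambda_Q)_+^\gamma$ and*
$$
h=\sum_{Q\text{ good}}\psi_Qh_Q+\sum_{Q\text{ bad}}\psi_Q\ell_Q^\gamma .
$$
*Then $h\in H^s_0(\Omega)$, (3.1) holds, and*
$$
|D^j(h-h_Q)|\le\varepsilon_Q\ell_Q^{\gamma-j}\ \text{ on }W_Q^+\qquad(Q\text{ good},\ j\le2), \tag{3.9}
$$
$$
\langle|\mathcal Lh|^2\rangle_{W_Q}^{1/2}\le\varepsilon_Q/\ell_Q, \tag{3.10}
$$
$$
\Big|\mathcal E(h,\varphi)+c_QF_Q\int_{\partial H_Q}\varphi\Big|\le\varepsilon_Q\ell_Q^{d-1}\qquad(\varphi\in\mathcal T_Q). \tag{3.11}
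$$

*Proof.* The bounds (3.1) are immediate. They imply
$$
[h]_{H^s(\Omega)}^2+\int_\Omega h^2\delta^{-2s}\lesssim\int_\Omega\delta^{2s-2}<\infty,
$$
so $h\in H^s_0(\Omega)$. If $\psi_P$ does not vanish on $W_Q^+$, then $P$ is joined to $Q$ by a bounded chain of neighbors. Hence (3.9) follows from (3.6) and $\sum\psi_P=1$.

We have $|\mathcal Lh|\lesssim1/\delta$, and $|\mathcal E(h,\varphi)|\lesssim\ell_Q^{d-1}$ by (2.6). So we may assume that $Q$ is good, and we rescale to $\ell_Q=1$. Lemma 3.3 gives
$$
\int_{\mathbb R^d}|h-h_Q|(y)\,(1+|y-z_Q|)^{-d-2s}\,dy\le\varepsilon_Q . \tag{3.12}
$$

*Step 1: proof of (3.10).* For $x\in W_Q$ and $|x-y|$ below a small constant, $\mathcal K(x,y)=\mathcal K_Q(x,y)=J(x-y)$. By Lemma 2.4,
$$
\mathcal Lh=\mathcal L(h-h_Q)+(\mathcal L-\mathcal L_Q)h_Q\qquad\text{on }W_Q.
$$
The first term is bounded by $\varepsilon_Q$, by (3.9) and (3.12). The second is $O(D_Q)$, since $|h_Q(x)-h_Q(y)|\lesssim|x-y|^\gamma$.

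*Step 2: proof of (3.11).* Write $\mathcal L\varphi=b\cdot\nabla\varphi+T\varphi$, where
$$
\begin{aligned}
b(x)&=\mathrm{p.v.}\int(x-y)\,\mathcal K(x,y)\,dy,\\
T\varphi(x)&=\int\big[\varphi(x)-\varphi(y)-\nabla\varphi(x)\cdot(x-y)\big]\mathcal K(x,y)\,dy .
\end{aligned}
$$
Define $b_Q$ and $T_Q$ from $\mathcal K_Q$ in the same way. By (2.5) and Lemma 2.4, we must estimate
$$
\int(hb-h_Qb_Q)\cdot\nabla\varphi+\int(h-h_Q)\,T\varphi+\int h_Q\,(T-T_Q)\varphi=I_1+I_2+I_3 .
$$
Since $|b|\lesssim\delta^{-\gamma}$, the field $hb$ is bounded. By the invariances of the model, $h_Qb_Q$ is a bounded constant vector times $\mathbb 1_{H_Q}$. On $W_Q$ we have $|hb-h_Qb_Q|\lesssim\varepsilon_Q+D_Q$. Lemma 3.3 with $a=0$ gives $|I_1|\le\varepsilon_Q$.

The square bracket in $T\varphi$ is bounded by a multiple of
$$
\mathbb 1_{B_Q}(x)\min\{|x-y|^2,|x-y|\}+\mathbb 1_{B_Q}(y)\min\{|x-y|^2,1\}.
$$
Thus $|T\varphi(x)|\lesssim(1+|x-z_Q|)^{-d-2s}$, and $|I_2|\le\varepsilon_Q$ by (3.12). Finally, $h_Q(x)\lesssim1$ for $x\in B_Q$, and $h_Q(x)\lesssim(1+|x-y|)^\gamma$ for $y\in B_Q$. By symmetry of the kernels, $|I_3|\lesssim\int_{B_Q}D_Q\le\varepsilon_Q$. ∎

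*Proof of Proposition 3.1.* Let $h^0$ be given by Lemma 3.4 with $c_Q=1$. Take good neighbors with $\ell_P\le\ell_Q$, and a nonnegative $\varphi\in\mathcal T_P\cap\mathcal T_Q$ with $\varphi\gtrsim1$ on $B(z_P,\ell_P)$. For $S\in\{P,Q\}$, put $I_S=\int_{\partial H_S}\varphi\asymp\ell_Q^{d-1}$. By (3.7) and (3.11),
$$
\theta_SI_S=\int\varphi\,d\mathcal H+O(\varepsilon_Q\ell_Q^{d-1}),\qquad F_SI_S=-\mathcal E(h^0,\varphi)+O(\varepsilon_Q\ell_Q^{d-1}).
$$
The main terms do not depend on $S$. Therefore $|\theta_P/F_P-\theta_Q/F_Q|\le\varepsilon_Q$.

We may thus define $h$ by Lemma 3.4 with $c_Q=\theta_Q/F_Q$. Then (3.2) follows from (3.7) and (3.11).

For (3.3), first let $v$ be Lipschitz, and apply (2.2) with $G=v$ and $G_Q=v_Q$. We have $v^{(0)}=v_{Q_*}$ on $\overline\Omega$. The functions $v^{(n)}$ converge uniformly to $v$ with bounded Lipschitz constants, so $\mathcal R(v^{(n)})\to\mathcal R(v)$. By (3.10),
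$$
|\mathcal R(\psi_Q(v-v_Q))|=\Big|\int\psi_Q(v-v_Q)\,\mathcal Lh\Big|\le\varepsilon_Q\ell_Q^{d-1}o_Q(v).
$$
By (3.2) and (2.3),
$$
|(v_P-v_Q)\,\mathcal R(\phi_Q\phi_P)|\le\varepsilon_Q\ell_Q^{d-1}(o_P(v)+o_Q(v)).
$$
Summation proves (3.3) for Lipschitz $v$. By Cauchy–Schwarz and (2.3), the right-hand side of (3.3) is a continuous seminorm on $H^s(\Omega)$. Approximating the $H^s_0$ part of $v\in\mathcal V$ by test functions completes the proof. ∎

## 4. Entropy inequality

For $x\in\Omega$, let $w_x=\delta(x)R_x^{-d}$. Then $\int w_x\,d\mathcal H\asymp1$. Let $\pi_x$ be the probability measure on $\partial\Omega$ proportional to $w_x\mathcal H$.

**Proposition 4.1.** *Let $U\in\mathcal V$ be bounded above and below by positive constants. Assume that $V\ge0$ and that $\mathcal E(U,\varphi)\ge-\int VU\varphi$ for all $0\le\varphi\in H^s_0(\Omega)$. Then, with $c$ independent of $U$, $V$ and $x$,*
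$$
\int_{\partial\Omega}\log U\,d\pi_x\le\langle\log U\rangle_{B_x}+c+c\int_\Omega V\delta^\gamma w_x . \tag{4.1}
$$

*Proof.* Write $r=\delta(x)$, $R=R_x$, $w=w_x$ and $v=\log U-\langle\log U\rangle_{B_x}$. The function $R$ is 1-Lipschitz and $\delta\le2R$. So on $W_Q^*$ the functions $R$ and $w$ are comparable to their means $R_Q$ and $w_Q$. Set
$$
E=\sum_Qw_Q\ell_Q^{d-1}o_Q(v)^2,
$$
which is finite by (2.3).

*Step 1: the logarithmic test function.* Let $\psi=hw$ and $t=v(y)-v(y')$. Then
$$
\begin{aligned}
(U(y)-U(y'))\Big(\frac{\psi(y)}{U(y)}-\frac{\psi(y')}{U(y')}\Big)
&=(\psi(y)-\psi(y'))t-\psi(y)(e^{-t}-1+t)-\psi(y')(e^t-1-t)\\
&\le(\psi(y)-\psi(y'))t-\min\{\psi(y),\psi(y')\}\,t^2 .
\end{aligned}
$$
Testing with $\psi/U\in H^s_0(\Omega)$ and using (2.3), we find $c_1>0$ with
$$
c_1E\le\mathcal E(hw,v)+\int Vhw.
$$
Next, $\mathcal E(hw,v)=\mathcal E(h,wv)+I$, where
$$
I=\frac12\iint(w(y)-w(y'))\big(h(y')v(y)-h(y)v(y')\big)\mathcal K(y,y')\,dy'\,dy .
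$$
Therefore
$$
\int_{\partial\Omega}wv\,d\mathcal H\le\mathcal R(wv)+I-c_1E+\int Vhw . \tag{4.2}
$$
It suffices to prove $|\mathcal R(wv)|+|I|\lesssim E^{1/2}$, because $cE^{1/2}-c_1E$ is bounded above.

*Step 2: a weighted Poincaré inequality.* We claim that
$$
\int_\Omega|v|\,\frac wR\Big(\frac R\delta\Big)^{1/4}\Big(\frac Rr\Big)^{1/4}\lesssim E^{1/2}. \tag{4.3}
$$
Let $S_j$ be the $j$-th ancestor of $Q(x)$, and let $\rho_j=\ell_{S_j}\asymp2^jr$. Let $\mathcal F_j$ consist of the $Q$ with $\ell_Q+|z_Q-x|\le c\rho_j$, where $c$ is large. For these $Q$ we have $w_Q\gtrsim r\rho_j^{-d}$, so
$$
\sum_{Q\in\mathcal F_j}\ell_Q^{d-1}o_Q(v)^2\lesssim2^j\rho_j^{d-1}E .
$$
In particular $o_{S_j}(v)\lesssim2^{j/2}E^{1/2}$. Since $\langle v\rangle_{B_x}=0$, (2.3) gives $|v_{S_j}|\lesssim2^{j/2}E^{1/2}$.

If $R(y)\le\rho_j$, join $Q(y)$ to $S_j$ through their ancestors. A given $P\in\mathcal F_j$ occurs in this chain only when $y\in B(z_P,c\ell_P)$. By (2.1), the integral of $\delta^{-1/4}$ over the part of this ball in $\Omega$ is $O(\ell_P^{d-1/4})$. Hence, by (2.3) and Cauchy–Schwarz,
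$$
\int_{\Omega\cap\{R\le\rho_j\}}|v|\Big(\frac{\rho_j}\delta\Big)^{1/4}
\lesssim\rho_j^d|v_{S_j}|+\sum_{P\in\mathcal F_j}\ell_P^d\Big(\frac{\rho_j}{\ell_P}\Big)^{1/4}o_P(v)\lesssim2^{j/2}\rho_j^dE^{1/2}.
$$
The shell $\{\rho_{j-1}\le R\le\rho_j\}$ thus contributes $O(2^{-j/4}E^{1/2})$ to (4.3). This proves the claim.

*Step 3: the term $\mathcal R(wv)$.* We have
$$
o_Q(wv)\lesssim w_Qo_Q(v)+w_Q\frac{\ell_Q}{R_Q}|v_Q|.
$$
The Carleson condition on the balls $B(x,2^jr)$ gives $\sum_Q\varepsilon_Q^2w_Q\ell_Q^{d-1}\lesssim\sum_j2^{-j}\lesssim1$. By (3.3), Cauchy–Schwarz and (4.3),
$$
|\mathcal R(wv)|\lesssim E^{1/2}+\int_\Omega|v|\frac wR\lesssim E^{1/2}.
$$

*Step 4: the term $I$.* By symmetry, $I=\int vZ$, where
$$
Z(y)=\mathrm{p.v.}\int(w(y)-w(y'))\,h(y')\,\mathcal K(y,y')\,dy' .
$$
We split this integral into three parts. The bounds are uniform in the truncation of the principal value, and $w,R,\delta$ are evaluated at $y$.

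- On $|y-y'|<\kappa\delta$, the product $(w(y)-w(y'))h(y')$ is an odd function of $y-y'$ plus $O(wR^{-1}\delta^{\gamma-1}|y-y'|^2)$. The contribution is $O(w/R)$.
- On $\kappa\delta\le|y-y'|<R/2$, we use $h(y')\lesssim|y-y'|^\gamma$ and the gradient bound for $w$. The contribution is $O(wR^{-1}\log(4R/\delta))$.
- On $|y-y'|\ge R/2$, the integrand is $\lesssim(w(y)+w(y'))(R(y)+R(y'))^{-d-1}$. The contribution is $O(wR^{-1}\log(2R/r))$.

Now (4.3) gives $|I|\lesssim E^{1/2}$. ∎

The first consequence is continuity of solutions up to the boundary.

**Lemma 4.2.** *There is $\nu>0$ such that*
$$
\int|\xi-z|^\nu\,d\omega^x(\xi)\le2|x-z|^\nu\qquad(x\in\Omega,\ z\in\partial\Omega).
$$
*In particular, $U_g$ attains continuous boundary data continuously, and*
$$
\omega^x(\partial\Omega\setminus B(x,A\delta(x)))\lesssim A^{-\nu}\qquad(A\ge1). \tag{4.4}
$$

*Proof.* For $t>0$ and $0<\nu\le1/2$, put $S(y)=(t^2+|y-z|^2)^{1/2}$ and $g=S^\nu$. Constants in this proof do not depend on $t$ or $\nu$.

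We have $|D^2g|\lesssim\nu g/S^2$. If $S(y')\ge S(y)/2$, then $|g(y)-g(y')|\lesssim\nu g(y)|y-y'|/S(y)$. Otherwise, $|y-y'|\ge S(y)/2$ and $|g(y)-g(y')|\le\nu g(y)\log(S(y)/|y'-z|)$. Since $\delta\le S$, these bounds give
$$
|\mathcal Lg|\lesssim\nu g\,\delta^{-\gamma}/S .
$$
Suppose that $m=\sup_\Omega U_g/g>2$. The function $U=(1+\nu)g-U_g/m$ satisfies $U\ge\nu g$ in $\Omega$ and $U\ge g/2$ on $\partial\Omega$. Moreover, $\mathcal LU=(1+\nu)\mathcal Lg\ge-VU$ with $V=c\delta^{-\gamma}/S$. By the rearrangement inequality,
$$
\int V\delta^\gamma w_x\lesssim\int_{\mathbb R^d}\frac{w_x(y)}{|y-z|}\,dy\le\int_{\mathbb R^d}\frac{w_x(y)}{|y-x|}\,dy\lesssim1 .
$$
On $\{S<S(x)/2\}$ we have $w_x\lesssim S(x)^{1-d}$. Together with (c), this gives $\int\log_+(S(x)/S)\,d\pi_x\lesssim1$. Proposition 4.1 and Jensen's inequality now yield $\langle U\rangle_{B_x}\gtrsim g(x)$.

By (2.8), $U(x)\ge(c_1-c\nu)g(x)$ for all $x\in\Omega$, with $c_1>0$. But $\inf_\Omega U/g=\nu$, which is a contradiction for small $\nu$. Thus $U_g\le2g$. Let $t\to0$. ∎

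## 5. Absolute continuity of harmonic measure

For a measure $\mu$ on $\overline\Omega$ and $\xi\in\partial\Omega$, let
$$
M\mu(\xi)=\sup_{r>0}r^{1-d}\mu(B(\xi,r)).
$$
We write $Mg=M(|g|\mathcal H)$ for functions on $\partial\Omega$, and $\mathcal Cf=M(|f|\,dx)$ for functions on $\Omega$.

Let $0\le f\in L^\infty(\Omega)$, and let $u\in H^s_0(\Omega)$ solve $\mathcal Lu=f$. The *boundary flux* of $u$ is the measure $\mu=\int_\Omega f(x)\,\omega^x\,dx$. For Lipschitz $g$, we have $\mathcal E(u,U_g)=0$ and $g-U_g\in H^s_0(\Omega)$. Hence
$$
\int g\,d\mu=\int_\Omega fU_g=\int_\Omega fg-\mathcal E(u,g). \tag{5.1}
$$
Let $k$ be the density of the absolutely continuous part of $\mu$ with respect to $\mathcal H$. For local operators, estimates of the following type appear in [MPT22].

**Proposition 5.1.** *We have $\mu=k\mathcal H$. There is $q>1$, independent of $f$, such that $\|k\|_{L^q(\partial\Omega)}\lesssim\|\mathcal Cf\|_{L^q(\partial\Omega)}$.*

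*Proof.* Put $\bar u(x)=\delta(x)^{-\gamma}\langle u\rangle_{B_x}$ and $a=d/(d+1)$.

*Step 1.* We claim that, for Lipschitz $g\ge0$,
$$
\delta(x)^{d-1}\,\bar u(x)\,\langle U_g\rangle_{B_x}\lesssim\int g\,d\mu . \tag{5.2}
$$
Let $m_1=\inf_{B_x}u$ and $m_2=\inf_{B_x}U_g$. By (2.8), we may assume that both are positive. Put $v=u/m_1-U_g/m_2$ and
$$
\varphi=\min\{u/m_1,U_g/m_2\}=u/m_1-v_+=U_g/m_2-v_- .
$$
Both $\varphi$ and $v_+$ belong to $H^s_0(\Omega)$, and $\mathcal E(\varphi,v_+)=-\mathcal E(v_-,v_+)\ge0$. Since $\varphi\ge1$ on $B_x$, (2.4) gives
$$
\delta(x)^{d-2s}\lesssim\mathcal E(\varphi,\varphi)\le\mathcal E(\varphi,u/m_1)=\frac1{m_1}\int f\varphi\le\frac1{m_1m_2}\int fU_g .
$$
Now (5.2) follows from (2.8).

*Step 2.* For $g>0$, Proposition 4.1 gives $\exp\int\log g\,d\pi_x\lesssim\langle U_g\rangle_{B_x}$. By (5.2), Lemma A.2 and Jensen's inequality,
$$
\bar u(x)\lesssim\exp\int\log k\,d\pi_x\le\Pi(x)^{1/a},\qquad\text{where }\Pi(x)=\int k^a\,d\pi_x . \tag{5.3}
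$$

*Step 3.* Fix $\xi\in\partial\Omega$ and put $m=M(k^a)(\xi)$. For $t\le2\rho$, consider the layer
$$
Y=\{y\in B(\xi,2\rho):t/2<\delta(y)\le t\}.
$$
On $Y$ we have $\Pi\lesssim(\rho/t)^{d-1}m$. By (2.1), $\int_Yw_y(\zeta)\,dy$ is $O(t)$ for all $\zeta\in\partial\Omega$, and it is $O(t^2\rho^{d-1}|\zeta-\xi|^{-d})$ when $|\zeta-\xi|>4\rho$. Thus $\int_Y\Pi\lesssim t\rho^{d-1}m$. Since $1/a=1+1/d$,
$$
\int_Y\bar u\lesssim(\sup_Y\Pi)^{1/d}\int_Y\Pi\lesssim(t/\rho)^{1/d}\rho^dm^{1/a}.
$$
Summing over dyadic layers and using Fubini's theorem, we obtain
$$
\int_{B(\xi,\rho)\cap\{0<\delta\le t\}}\frac u{\delta^\gamma}\lesssim\Big(\frac t\rho\Big)^{1/d}\rho^d\,M(k^a)(\xi)^{1/a}\qquad(t\le\rho). \tag{5.4}
$$

*Step 4.* Use (5.1) with a cutoff between $B(\xi,\rho)$ and $B(\xi,2\rho)$. By (2.5), (2.6) and (5.4),
$$
\mu(B(\xi,\rho))\lesssim\int_{B(\xi,2\rho)}f+\rho^{d-1}\sum_{j\ge0}2^{-j}M(k^a)(\xi)^{1/a}.
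$$
Hence $M\mu\lesssim\mathcal Cf+M(k^a)^{1/a}$ on $\partial\Omega$. The function $\mathcal Cf$ is bounded and is at least $\|f\|_{L^1}=\mu(\partial\Omega)$. Lemma A.3 completes the proof. ∎

*Proof of Theorem 1.1.* Fix $x\in\Omega$ and put $r=\delta(x)$. Let $u,\mu,k$ correspond to $f=f_x$.

(i) By (2.7), $U_g(x)\lesssim\int f_xU_g$ for $g\ge0$. This means that $\omega^x\lesssim\mu$. Since $\mathcal Cf_x(\xi)\lesssim|\xi-x|^{1-d}$, Proposition 5.1 gives $\omega^x\ll\mathcal H$ and (1.2).

By Proposition 4.1 and (2.8), $\exp\int\log g\,d\pi_x\lesssim\int g\,d\omega^x$ for positive Lipschitz $g$. Lemma A.2 gives $\int\log(r^{d-1}k^x)\,d\pi_x\ge-c$. Hence $k^x>0$ almost everywhere.

(ii) Let $x\in\Gamma(\xi)$ and $X_j=\{\zeta\in\partial\Omega:2^jr\le|\zeta-x|<2^{j+1}r\}$. Let $q'$ be the exponent dual to $q$, and take $p_0>q'$. By Hölder's inequality, (4.4) and (1.2),
$$
\begin{aligned}
\int_{X_j}|g|\,d\omega^x&\le\|g\|_{L^{p_0}(X_j)}\,\omega^x(X_j)^{1-q'/p_0}\,\|k^x\|_{L^q}^{q'/p_0}\\
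&\lesssim2^{j(d-1)/p_0-j\nu(1-q'/p_0)}\,M(|g|^{p_0})(\xi)^{1/p_0}.
\end{aligned}
$$
For large $p_0$ this is summable in $j$, so $NU_g\lesssim M(|g|^{p_0})^{1/p_0}$. The maximal theorem gives the $L^p$ estimate.

Approximate $g$ in $L^p$ by Lipschitz functions. The solutions converge locally uniformly, and in $L^1(\Omega)$ by Proposition 5.1 with $f=1$. Thus $U_g$ is continuous and $\int U_g\,\mathcal L\varphi=0$ for $\varphi\in C_c^\infty(\Omega)$. Non-tangential convergence follows from Lemma 4.2 and the maximal estimate.

(iii) We compare $\mu$ with $u$ in the spirit of [CFMS81]. We may assume $\rho\le1$.

Let $\varphi$ be a cutoff between $\frac12B_y$ and $B_y$. Then $|\mathcal L\varphi|\lesssim\delta(y)^{d-2s}f_y$ in $\Omega$. By the lower bound on $\mathcal K$, also $-\mathcal L\varphi\gtrsim\delta(y)^{d-2s}f_y$ in $\Omega\setminus B_y$. Hence every nonnegative supersolution $U\in\mathcal V$ satisfies
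$$
\int f_yU\lesssim\langle U\rangle_{B_y}. \tag{5.5}
$$
With (2.8), this gives $\mu\lesssim\omega^x$. So $k\asymp k^x$, and it suffices to prove (1.3) for $k$.

Put $S=\int u(y)(\rho+|y-\xi|)^{-d-2s}dy$. We claim that
$$
\mu(B(\xi,R))\lesssim R^dS\qquad(R\ge\rho). \tag{5.6}
$$
Using the cutoff above with $y=x$, we get $1\lesssim\int f_x\varphi=\int u\,\mathcal L\varphi\lesssim r^dS$. Thus $f_x\lesssim S$. Next, apply (5.2) with a cutoff for $g$. By (4.4), there is a fixed $A_1$ such that
$$
\bar u(y)\lesssim\delta(y)^{1-d}\mu(B(y,A_1\delta(y))).
$$
For $\zeta\in\partial\Omega$ and small $\tau$, Fubini's theorem then gives
$$
\int_{B(\zeta,3t)\cap\{0<\delta<\tau t\}}u\,\delta^{-\gamma}\lesssim\tau t\,\mu(B(\zeta,5t)).
$$
Suppose that $B(\zeta,10t)\subset B(\xi,10R)$. Apply (5.1) and the first inequality in (2.6) to a cutoff between $B(\zeta,t)$ and $B(\zeta,3t/2)$. Since $t/(t+|y-\zeta|)\lesssim R/(\rho+|y-\xi|)$, we obtain
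$$
t^{2s}\mu(B(\zeta,t))\le c\tau\,t^{2s}\mu(B(\zeta,5t))+c_\tau R^{d+2s}S .
$$
The set $B(\zeta,5t)\cap\partial\Omega$ is covered by boundedly many balls of radius $t/2$ centered in it, and these satisfy the same inclusion. Take the supremum over all such $(\zeta,t)$ and choose $\tau$ small. The first term is absorbed, which proves (5.6).

Choose $y\in B(\xi,\rho)$ with $\delta(y)\asymp\rho$, and put $m=\rho S$. By (5.5) and (5.3),
$$
m\lesssim\bar u(y)\lesssim\exp\int\log k\,d\pi_y .
$$
By (5.6) and Jensen's inequality on the balls $B(\xi,2^j\rho)$,
$$
\int\log_+(k/m)\,d\pi_y\lesssim\sum_{j\ge0}2^{-j}(1+j)\lesssim1 .
$$
Together these give $\int|\log(k/m)|\,d\pi_y\lesssim1$. On $\Delta$, the measure $\pi_y$ is comparable to $\mathcal H/\mathcal H(\Delta)$. So the geometric mean of $k$ on $\Delta$ is $\gtrsim m$. Its arithmetic mean is $\lesssim m$ by (5.6). ∎

## 6. Non-tangential boundary regularity

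*Proof of Theorem 1.2.* By linearity, assume $f\ge0$. Let $\mu=k\mathcal H$ be the boundary flux of $u$.

*Step 1: the maximal estimate.* For $x\in\Gamma(\xi)$, estimate (5.4) on dyadic balls gives $\int f_xu\lesssim\delta(x)^\gamma Mk(\xi)$. By (2.7),
$$
u(x)+\delta(x)|\nabla u(x)|\lesssim\delta(x)^\gamma\big(Mk(\xi)+\|f\|_{L^\infty}\big). \tag{6.1}
$$
Proposition 5.1 and the maximal theorem give (1.4).

*Step 2: a square function estimate.* For $t>0$, let $S=u+h+t$ and $\Theta_t=u/S\in H^s_0(\Omega)$. Expanding $u=S\Theta_t$ gives the Picone-type identity
$$
\frac12\iint(S(y)+S(y'))(\Theta_t(y)-\Theta_t(y'))^2\,\mathcal K(y,y')\,dy'\,dy=2\mathcal E(u,\Theta_t)-\mathcal E(S,\Theta_t^2).
$$
By (2.3), the left-hand side is $\gtrsim E_t:=\sum_Q\ell_Q^{d-1}o_Q(\Theta_t)^2$. The right-hand side equals $\int f(2\Theta_t-\Theta_t^2)-\mathcal R(\Theta_t^2)$. Since $0\le\Theta_t\le1$, (3.3) bounds it by $\|f\|_{L^1}+c+cE_t^{1/2}$. Hence $E_t$ is bounded uniformly in $t$. By Fatou's lemma, $\Theta=u/(u+h)$ satisfies
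$$
\sum_Q\ell_Q^{d-1}o_Q(\Theta)^2<\infty .
$$

*Step 3: the limit of $u/h$.* Let $(\varepsilon_Q)$ dominate the Carleson sequences of Section 3. By Step 2 and Fubini's theorem, almost every $\xi$ satisfies
$$
\sum_{|z_Q-\xi|\le A\ell_Q}\big(\varepsilon_Q^2+o_Q(\Theta)^2\big)<\infty\qquad\text{for every }A.
$$
Fix such a point. We may also assume that $Mk(\xi)<\infty$, that $\xi$ is a Lebesgue point of $k$, and that the rectifiable set $\partial\Omega$ has density one at $\xi$.

By (6.1), both $u/h$ and $\delta|\nabla(u/h)|$ are bounded in every cone at $\xi$. In particular, $t_n=\langle u/h\rangle_{W_{Q_n(\xi)}}$ is bounded, and in each cone $u/h=\Theta/(1-\Theta)$ is a Lipschitz function of $\Theta$. By (2.3) and the gradient bound, for every $A$,
$$
\sup_{X_{n,A}}|u/h-t_n|\to0,\qquad\text{where }X_{n,A}=\{y\in B(\xi,A2^{-n}):\delta(y)>2^{-n}/A\}.
$$
Let $\varphi_n=\varphi(2^n(\cdot-\xi))$ for a fixed nonnegative radial bump $\varphi\in C_c^\infty(B(0,1))$. By (5.1) and (3.2),
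$$
\int_\Omega(u-t_nh)\,\mathcal L\varphi_n=\int(t_n-k)\varphi_n\,d\mathcal H+o(2^{-n(d-1)}).
$$
On the left, $X_{n,A}$ contributes $o(2^{-n(d-1)})$ by (2.6). Its complement contributes $O(A^{-1/d}2^{-n(d-1)})$ by (2.6), (5.4) and (2.1). Letting $n\to\infty$ and then $A\to\infty$ gives $t_n\to k(\xi)$. Thus $u/h\to k(\xi)$ non-tangentially.

If $f\not\equiv0$, then $k>0$ almost everywhere by (5.3). Since $h\asymp\delta^\gamma$, the positivity statement follows.

*Step 4: the limit of $h/\delta^\gamma$.* Assume that all models have flux $F$. By (3.5), $\operatorname{dist}(\xi,\partial H_{Q_n(\xi)})=o(2^{-n})$. Testing (3.7) with $\varphi_n$ and using that the density at $\xi$ is one, we get $\theta_{Q_n(\xi)}\to1$.

The numbers $c_Q=\theta_Q/F_Q$ of neighbors differ by at most $\varepsilon_Q$. Hence $c_{Q(x)}\to1/F$ as $x\to\xi$ in a cone. Also $\lambda_{Q(x)}(x)/\delta(x)\to1$ by (3.5). Now (3.9) gives $h/\delta^\gamma\to1/F$. Therefore $u^*=k/F$, and (1.5) is (5.1). ∎

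## 7. Admissibility of the three kernels

Take the half-spaces $H_Q$ from Lemma 3.2. Let $\mathcal K_Q$ be the kernel (R), (V) or (H) of the domain $H_Q$. These models are congruent, so they have the same flux. Definition 2.1 holds with $J(z)=|z|^{-d-2s}$ and $\kappa=1/4$, or $\kappa=\sigma/4$ for (H).

It remains to estimate $D_Q$, and we may assume that $Q$ is good. We rescale to $\ell_Q=1$, put $z_Q=0$ and $\lambda=\lambda_Q$, and write $y'$ for the component of $y$ parallel to $\partial H_Q$. Lemma 3.3 with $G=\mathbb 1_\Omega$ gives
$$
\int_{\Omega\triangle H_Q}(1+|y|)^{-d-\gamma}\,dy\le\varepsilon_Q . \tag{7.1}
$$
For $S\in\mathcal D$ and $\xi\in\partial\Omega$ with $|\xi-z_S|\lesssim\ell_S$, telescoping (3.6) along the indices $Q_n(\xi)$ gives
$$
|\lambda_S(\xi)|\le\sum_{P=Q_n(\xi),\ \ell_P\le\ell_S}\varepsilon_P\ell_P . \tag{7.2}
$$

### 7.1. The regional fractional Laplacian

Let $X=\Omega\triangle H_Q$ and $m(z)=\min\{|z|^2,|z|\}|z|^{-d-2s}$. Then $m\in L^1(\mathbb R^d)$, $m(z)\le|z|^{-d-\gamma}$, and
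$$
D_Q\lesssim\mathbb 1_X+m*\mathbb 1_X .
$$
By (7.1), $\langle D_Q\rangle_{B_Q}\le\varepsilon_Q$. Since $X$ does not meet $W_Q^+$, also $D_Q\le\varepsilon_Q$ on $W_Q$. Hence (R) is admissible. The same argument applies to $J(x-y)\mathbb 1_\Omega(x)\mathbb 1_\Omega(y)$ for any $J$ as in Section 2.1.

### 7.2. The visibility constraint

Call $(x,y)$ *blocked* if $x,y\in H_Q$ and the segment $[x,y]$ meets $\partial\Omega$. In addition to the terms in Section 7.1, we must estimate
$$
D'(x)=\int m(x-y)\,\mathbb 1_{\{(x,y)\text{ blocked}\}}\,dy .
$$
Let $\Sigma_0=\partial\Omega\cap B(0,100)$, and $\Sigma_i=\{\xi\in\partial\Omega:50\cdot2^i\le|\xi|<100\cdot2^i\}$ for $i\ge1$. For $x\in B_Q$ and a unit vector $\vartheta$ parallel to $\partial H_Q$, put
$$
M_i(x',\vartheta)=2^{-i}\sup\{|\lambda(\xi)|:\xi\in\Sigma_i,\ \xi'\in x'+\mathbb R\vartheta\},
$$
with $\sup\emptyset=0$. We claim that
$$
\sum_i2^{-i\gamma}\|M_i\|_{L^2(dx'\,d\vartheta)}\le\varepsilon_Q . \tag{7.3}
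$$
Assume that $\Sigma_i\neq\emptyset$, and set $\tau_i=2^{-id}|X\cap B(0,200\cdot2^i)|$. If $\tau_i$ is not small, then $M_i\lesssim1\lesssim\tau_i$.

Otherwise, (3.5) gives $|\xi'|\ge40\cdot2^i$ on $\Sigma_i$ when $i\ge1$. Let $P=Q_n(\xi)$ with $\xi\in\Sigma_i$ and $\ell_P\le2^i$. The line $x'+\mathbb R\vartheta$ passes within distance $\ell_P$ of $z_P'$ for a set of $(x',\vartheta)$ of measure
$$
\lesssim\int_{|x'|<30}\Big(\frac{\ell_P}{|x'-z_P'|}\Big)^{d-2}dx'\lesssim(2^{-i}\ell_P)^{d-2}.
$$
Apply (7.2) to $S=Q^i$, and compare $\lambda_S$ with $\lambda$ by (3.6). In each generation, bound the maximum over $P$ by the $\ell^2$ sum. This gives
$$
\|M_i\|_{L^2}\lesssim\sum_{j\le i}\varepsilon_{Q^j}+\sum_{n\ge0}\Big(\sum_{\ell_P=2^{i-n},\ |z_P|\lesssim2^i}2^{-nd}\varepsilon_P^2\Big)^{1/2}.
$$
By Cauchy–Schwarz in $n$ and Lemma A.1 with $\tau=1/2$, the last sum is at most $\varepsilon_{Q^i}$. Also $\sum_i2^{-i\gamma}\tau_i\le\varepsilon_Q$ by (7.1). This proves (7.3).

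Let $x\in B_Q$, let $(x,y)$ be blocked by $\xi\in\Sigma_i$, and let $\vartheta$ be the direction of $y'-x'$. If $i\ge1$ or $x\in W_Q$, then $|x-y|\ge|x-\xi|\gtrsim2^i$. Since $\lambda(x)>0$,
$$
0<\lambda(y)\le\lambda(\xi)\frac{|x-y|}{|x-\xi|}\lesssim|x-y|\,M_i(x',\vartheta).
$$
The set of such $y$ with $|x-y|\le R$ has measure $\lesssim R^d\int M_i\,d\vartheta$. So these pairs contribute $\lesssim2^{-i\gamma}\int M_i\,d\vartheta$ to $D'(x)$. By (7.3), this settles the $L^2(W_Q)$ estimate, and the terms $i\ge1$ of the $L^1(B_Q)$ estimate.

For $i=0$ we have $0<\min\{\lambda(x),\lambda(y)\}\le M_0(x',\vartheta)$. For fixed $x'$ and $y-x$, this confines $\lambda(x)$ to a set of length at most $2M_0$. As $m$ is radial and integrable, these pairs contribute $\lesssim\|M_0\|_{L^1}\le\varepsilon_Q$ to $\int_{B_Q}D'$. Hence (V) is admissible.

### 7.3. The vanishing horizon

Here the kernel depends on the distance function itself. Put $e=|\delta-\lambda_+|$ and fix a large $A$. By (7.1) and (3.5), we may assume that in $B(0,10A)$ the sets $\Omega$ and $H_Q$ agree outside a thin slab around $\partial H_Q$. The indices for which this fails have a Carleson indicator. In particular, $e$ is uniformly small on $B(0,A)$.

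**Lemma 7.1.** *If $d\le4$, then $\|e\|_{L^2(B(0,A))}\le\varepsilon_Q$.*

*Proof.* Let $x\in B(0,A)$ with $e(x)>0$. There is $\xi\in\partial\Omega\cap B(0,10A)$ such that
$$
t:=|\lambda(\xi)|\ge e(x),\qquad|x'-\xi'|^2\lesssim t .
$$
We find it as follows.

- If $x\notin\Omega$, move from $x$ in the direction $\nabla\lambda$ until $\partial\Omega$ is reached.
- If $\delta(x)>\lambda_+(x)$, move in the direction $-\nabla\lambda$. Then $\lambda(\xi)\le\lambda(x)-\delta(x)\le-e(x)$.
- If $0<\delta(x)<\lambda(x)$, take a nearest boundary point. Then $\lambda(\xi)\ge e(x)$ and $|x'-\xi'|^2=\delta(x)^2-(\lambda(x)-\lambda(\xi))^2\le2\lambda(x)\lambda(\xi)$.

With the sequence from (7.2) and a large constant $c_1$, put
$$
t_P=c_1\min\{\varepsilon_P\ell_P^{3/4},\ \varepsilon_P^{4/5}\ell_P\}.
$$
We claim that $t\le t_P$ for some $P=Q_n(\xi)$ with $\ell_P\le1$. Otherwise, every such $P$ satisfies
$$
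\varepsilon_P\ell_P\le(t/c_1)\ell_P^{1/4}+\min\{c\,\ell_P,\ (t/c_1)^{5/4}\ell_P^{-1/4}\}.
$$
Then (7.2) gives $t\lesssim t/c_1$, which is impossible for large $c_1$.

Thus $e(x)\le t_P$ and $|x'-z_P'|\lesssim\ell_P+t_P^{1/2}$ for some $P$ with $\ell_P\le1$ and $|z_P|\lesssim1$. Summing over these $P$,
$$
\int_{B(0,A)}e^2\lesssim\sum_P\big(t_P^2\ell_P^{d-1}+t_P^{(d+3)/2}\big)\lesssim\sum_P\varepsilon_P^2\big(\ell_P^{d+1/2}+\ell_P^{(d+3)/2}\big).
$$
For $d\le4$, both exponents are at least $d-1/2$, so Lemma A.1 applies. ∎

Let $\chi(x,y)=1$ if $|x-y|$ lies between $\sigma\delta(x)$ and $\sigma\lambda_+(x)$, and $\chi(x,y)=0$ otherwise. Then
$$
|\mathcal K-\mathcal K_Q|(x,y)\le(\chi(x,y)+\chi(y,x))\,|x-y|^{-d-2s}.
$$
Since $\sigma<1$, we can choose $A=A(\sigma)$ so that only $y\in B(0,A)$ contribute when $x\in B_Q$. By Lemma 7.1, and Lemma 3.3 with $G=\delta^{2-2s}$,
$$
\int_{B_Q}D_Q\lesssim\int_{B(0,A)}|\delta^{2-2s}-\lambda_+^{2-2s}|\le\varepsilon_Q .
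$$
For $x\in W_Q$, the two kernels agree when $|x-y|$ is below a small constant $c_2$. Hence $D_Q(x)\lesssim e(x)+D''(x)$, where
$$
D''(x)=\int_{B(0,A)\setminus B(x,c_2)}\chi(y,x)\,dy .
$$
For each contributing $y$, the function $\chi(y,\cdot)$ is supported within distance $e(y)$ of the sphere with center $y$ and radius $\sigma\lambda(y)\asymp1$. Let $0\le g\in L^2(W_Q)$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R^d$. Then
$$
\int gD''\lesssim\int_{\mathbb S^{d-1}}\int_{B(0,A)}e(y)\,\mathcal Mg(y+\sigma\lambda(y)\vartheta)\,dy\,d\vartheta\lesssim\|e\|_{L^2(B(0,A))}\|g\|_{L^2},
$$
because the affine map $y\mapsto y+\sigma\lambda(y)\vartheta$ has determinant at least $1-\sigma$. By Lemma 7.1, $\|D_Q\|_{L^2(W_Q)}\le\varepsilon_Q$. This completes the proof of Theorem 1.3. ∎

## Appendix A. Auxiliary Lemmas

**Lemma A.1.** *Let $(a_Q)$ be Carleson, $A\ge1$ and $\tau>0$. Then $(a_Q)$ is bounded, and the following sequences are Carleson:*
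$$
\ell_Q^\tau,\qquad\Big(\sum_{\ell_P+|z_P-z_Q|\le A\ell_Q}\Big(\frac{\ell_P}{\ell_Q}\Big)^{d-1+\tau}a_P^2\Big)^{1/2},\qquad\Big(\sum_i2^{-i\tau}a_{Q^i}^2\Big)^{1/2}.
$$
*The same holds for the two sums with the squares and square roots removed.*

*Proof.* Boundedness follows by taking $r=\ell_Q$ in the definition. By (c), a ball of radius $r\ge2^{-n}$ contains $O((2^nr)^{d-1})$ centers from $\mathcal D_n$. This proves the claim for $\ell_Q^\tau$.

For the second sequence, exchange the sums over $P$ and $Q$. For fixed $P$, each generation contains boundedly many relevant $Q$, so $\sum_Q(\ell_P/\ell_Q)^\tau\lesssim1$.

For the third sequence, the terms with $\ell_{Q^i}\le r$ are handled by exchanging the sums. The other terms contribute $\lesssim\sum_Q\ell_Q^{d-1}(\ell_Q/r)^\tau\lesssim r^{d-1}$.

The last assertion follows from Cauchy–Schwarz, since the weights have bounded sum. ∎

The next lemma is a form of the variational formula for relative entropy, which goes back to Szegő and to Donsker and Varadhan.

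**Lemma A.2.** *Let $\mu$ be a finite measure on $\partial\Omega$ with absolutely continuous part $k\mathcal H$. Suppose that $m\exp\int\log g\,d\pi_x\le\int g\,d\mu$ for all positive Lipschitz $g$. Then $m\lesssim\delta(x)^{d-1}\exp\int\log k\,d\pi_x$.*

*Proof.* By approximation in $L^1(\mu+\pi_x)$, the hypothesis extends to Borel functions between two positive constants. Write $k\mathcal H=\tilde k\pi_x$. For $t>0$, let $g=t$ on an $\mathcal H$-null set carrying the singular part of $\mu$, and $g=t+(\tilde k+t)^{-1}$ elsewhere. Then
$$
m\le(1+t\mu(\partial\Omega))\exp\int\log(\tilde k+t)\,d\pi_x .
$$
Let $t\to0$. It remains to note that $\tilde k\asymp k\,\delta(x)^{d-1}(R_x/\delta(x))^d$ and $\int\log(R_x/\delta(x))\,d\pi_x\lesssim1$. ∎

The last lemma is Gehring's argument [Geh73], arranged to exclude a singular part.

**Lemma A.3.** *Let $\mu$ and $k$ be as in Lemma A.2, and let $0<a<1$. Let $G\ge\mu(\partial\Omega)$ be a bounded function on $\partial\Omega$ with $M\mu\le c_1(M(k^a)^{1/a}+G)$. Then $\mu=k\mathcal H$, and $\|k\|_{L^q}\le c\|G\|_{L^q}$, where $q>1$ and $c$ depend only on $\Omega$, $a$ and $c_1$.*

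*Proof.* Assume $\mu\ne0$, and let $O_t=\{M\mu>t\}$. By the weak type inequality, $O_t$ is a proper open subset of $\partial\Omega$ for $t\ge t_0=c\mu(\partial\Omega)$.

Apply Vitali's lemma to the balls $B(\xi,\operatorname{dist}(\xi,\partial\Omega\setminus O_t))$, $\xi\in O_t$. Each enlarged ball lies in a ball of comparable radius centered in $\partial\Omega\setminus O_t$. Hence $\mu(O_t)\lesssim t\,\mathcal H(O_t)$.

The singular part $\mu_{\rm sing}$ is carried by $\{M\mu=\infty\}$, and $k\lesssim M\mu$ almost everywhere. The hypothesis and the weak type inequality for $k^a$ therefore give, for $t\ge t_0$,
$$
\mu_{\rm sing}(\partial\Omega)+\int_{\{k>ct\}}k\,d\mathcal H\lesssim t^{1-a}\int_{\{k>t/c\}}k^a\,d\mathcal H+t\,\mathcal H(\{G>t/c\}).
$$
The right-hand side tends to zero as $t\to\infty$, because $k\in L^1$ and $G$ is bounded. Thus $\mu_{\rm sing}=0$.

For $1<q\le2$, multiply by $(q-1)t^{q-2}$ and integrate over $(t_0,T)$. With $I_T=\int k\min\{k,T\}^{q-1}d\mathcal H<\infty$, we get
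$$
I_T\le c(q-1)I_T+c\int G^q\,d\mathcal H+c\,\mu(\partial\Omega)^q,
$$
where $c$ does not depend on $q$ or $T$. Choose $q$ with $c(q-1)\le1/2$, and let $T\to\infty$. ∎
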